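\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\dt}{dt}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\FCC}{FCC}

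\title[The conductor formula for the F-characteristic cycle]{A short proof of the conductor formula\\ for the F-characteristic cycle of a rank 1 sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ooe defined the F-characteristic cycle of a rank~$1$ sheaf on an arithmetic surface and deduced from the logarithmic conductor formula of Kato and Saito that it computes the Swan conductor of cohomology. We give a short proof of his theorem. Two changes of the local field determine the direction of the characteristic form in type~I and of the refined Swan conductor in type~II. The rest is a count of degrees on curves. The argument needs neither the exact comparison of the two forms nor the rationality and integrality of the characteristic form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

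Let $K$ be a complete discrete valuation field of mixed characteristic $(0,p)$ whose residue field $F$ is perfect, and let $X$ be a regular scheme of pure dimension $2$, proper and flat over $\calO_K$. Consider the complement $j\colon U\to X$ of a simple normal crossings divisor $D$, and a locally constant sheaf $\calF$ of rank~$1$ on $U$ over a finite field $\Lambda$ in which $p$ is invertible. From the refined Swan conductor \cite{Ka89}, Kato \cite{Ka94} built a cycle on the logarithmic cotangent bundle. Kato and Saito \cite{KS13} showed that this cycle governs the alternating sum
\[
\Sw_K(X_{\overline K},j_!\calF)=\sum_q(-1)^q\Sw_K\rmH^q(X_{\overline K},j_!\calF).
\]
An earlier formula of Abbes \cite{Ab00} allows any rank but excludes fierce ramification.

In the non-logarithmic theory, the refined Swan conductor is replaced by Saito's characteristic form \cite{Sa23}, and the logarithmic cotangent bundle by his FW-cotangent bundle $FT^*X|_{X_F}$ \cite{Sa22b}. Taking Yatagawa's computation in equal characteristic \cite{Ya20} as a model, Ooe \cite{Oo25} defined a cycle $\FCC j_!\calF$ on this bundle. The purpose of this note is to give a simpler proof of his main theorem \cite[Theorem~1.3]{Oo25}.

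\begin{thm}[Theorem~\ref{main}]\label{intro}
With $FT^*_XX|_{X_F}$ denoting the $0$-section,
\[
\bigl(\FCC j_!\calF-\FCC j_!\Lambda,\ FT^*_XX|_{X_F}\bigr)_{FT^*X|_{X_F}}
=p\cdot\bigl(\Sw_K(X_{\overline K},j_!\calF)-\Sw_K(X_{\overline K},j_!\Lambda)\bigr).
\]
\end{thm}

Ooe passes from the Kato--Saito formula to Theorem~\ref{intro} in three stages. We start from the same formula and treat the stages as follows.

The first stage \cite[Sections~3 and~4]{Oo25} reconstructs the refined Swan conductor from dilatations of log smooth schemes. It shows that, according to the type of the character, one of the two forms is the image of the other. We observe that it is enough to know the \emph{direction} of one form in each type, and that this direction is forced by the inequalities between the conductors. For type~I we adjoin a square root of a uniformizer. For type~II we make the residue field perfect.

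The second stage \cite[Section~5]{Oo25} proves the rationality and integrality of the characteristic form, which make its Frobenius twist a global section of a vector bundle. On a curve, however, any non-zero vector in the geometric generic fiber of a bundle already has a direction and a divisor. We work with these, so this stage drops out. The two properties are of independent interest, and we neither use nor reprove them.

The third stage \cite[Section~6]{Oo25} computes a Gysin pullback of Kato's cycle to the FW-cotangent bundle, using local equations and excess intersection. We need no map between the two bundles and compare only their degrees.

Several ingredients have precedents. Our local statement, Proposition~\ref{direction}, is a weak form of the comparison in \cite[Section~4]{Oo25}, much of which Ooe attributes to Saito. Its second half is also found in \cite[Section~4]{KS19}. The study of conductors through extensions with perfect residue field goes back to Borger \cite{Bo04} and is central to \cite{Sa23}. Ooe \cite{Oo26} has recently used base change to construct characteristic forms in higher degree for $p>2$. The identity \eqref{typeII} and the cancellation that ends our proof are numerical versions of steps in \cite[Section~6]{Oo25}, which in turn follows \cite[Section~4]{Ya20}.

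The note is arranged as follows. Section~\ref{sec:forms} lists the standard properties of the two forms that we need, and Section~\ref{sec:comp} derives the local statement from them. Section~\ref{sec:fcc} defines the cycles, proves Theorem~\ref{intro} and closes with an example.

\section{Characteristic form and refined Swan conductor}\label{sec:forms}

This section collects the local facts that we quote. Here and in Section~\ref{sec:comp}, $K$ is any complete discrete valuation field of mixed characteristic $(0,p)$, and its residue field $F$ may be imperfect. We fix a uniformizer $\pi$.

\subsection{Conductors}
The logarithmic and non-logarithmic filtrations of Abbes and Saito attach to a character $\chi\in\rmH^1(K,\Q/\Z)$ its Swan conductor $\sw\chi$ and its total dimension $\dt\chi$. As usual, $\sw\chi=0$ and $\dt\chi=1$ for every tame character, including unramified ones. Both conductors are integers, by \cite[Theorem~1.3]{KS19} and \cite[Theorem~4.3.1]{Sa23}. By \cite[Propositions~3.7 and~3.15]{AS02},
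\begin{equation}\label{ineq}
\sw\chi\le\dt\chi\le\sw\chi+1,\qquad\text{and}\qquad \dt\chi=\sw\chi+1\ \text{ if $F$ is perfect}.
\end{equation}
A wildly ramified character is of \emph{type~I} when $\dt\chi=\sw\chi+1$, and of \emph{type~II} when $\dt\chi=\sw\chi$.

\subsection{The two forms}
There are exact sequences
\begin{gather*}
0\longrightarrow\frakm_K/\frakm_K^2\otimes_F\overline F\longrightarrow\rmH_1(L_{\overline F/\calO_K})\overset{\delta}\longrightarrow\Omega^1_F\otimes_F\overline F\longrightarrow0,\\
0\longrightarrow\Omega^1_F\longrightarrow\Omega^1_F(\log)\overset{\res}\longrightarrow F\longrightarrow0.
\end{gather*}
The first one, in which $L$ is the cotangent complex, is functorial in $K$; see \cite[Proposition~1.1.3]{Sa23}. We call $\ker\delta$ the \emph{conormal line}. In the second one, $\res$ takes the coefficient of $d\log\pi$.

Suppose that $\chi$ is wildly ramified, with $n=\sw\chi$ and $m=\dt\chi$. Its characteristic form \cite[(4.20)]{Sa23} and its refined Swan conductor \cite{Ka89} are non-zero elements
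\[
\ch\chi\in\frakm_K^{-m}\otimes_{\calO_K}\rmH_1(L_{\overline F/\calO_K}),\qquad
\rsw\chi\in\frakm_K^{-n}\otimes_{\calO_K}\Omega^1_F(\log).
\]
Kato's definition of $\rsw\chi$ agrees with the geometric one by \cite[Theorem~1.5]{KS19}. We never use the constructions of these forms, only the following expression of their functoriality.

\begin{prop}[{\cite[4.3 and (4.17)]{KS19}, \cite[(4.19), (4.20)]{Sa23}}]\label{basechange}
Let $K'/K$ be an extension of complete discrete valuation fields, not necessarily finite, with ramification index $e$ and residue field $F'$. The restriction $\chi'$ of $\chi$ to $K'$ has the following properties.
\begin{enumerate}
\item $\dt\chi'\le em$, with equality if $\pi^m\ch\chi$ has non-zero image in $\rmH_1(L_{\overline{F'}/\calO_{K'}})$.
\item $\sw\chi'\le en$, with equality if $\pi^n\rsw\chi$ has non-zero image in $\Omega^1_{F'}(\log)$.
\end{enumerate}
\end{prop}

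\section{Comparison}\label{sec:comp}

We now show that the type of a character fixes the direction of one of its two forms.

\begin{prop}\label{direction}
Let $\chi$ be a wildly ramified character, and put $n=\sw\chi$.
\begin{enumerate}
\item If $\chi$ is of type~I, then $\pi^{n+1}\ch\chi$ lies in the conormal line.
\item If $\chi$ is of type~II, then $\pi^n\rsw\chi$ lies in $\Omega^1_F$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $K'=K(\sqrt\pi)$, so that $e=2$ and $F'=F$. By functoriality, $\delta$ factors through $\rmH_1(L_{\overline F/\calO_{K'}})$. If $\delta(\pi^{n+1}\ch\chi)$ were non-zero, Proposition~\ref{basechange} and \eqref{ineq} would therefore give
\[
2(n+1)=\dt\chi'\le\sw\chi'+1\le2n+1,
\]
which is absurd.

(2) Lift a $p$-basis of $F$ to $\calO_K$, adjoin a compatible system of $p$-power roots of each of its members, and complete. The resulting field $K'$ has perfect residue field, and $\pi$ is still a uniformizer. In particular, $\Omega^1_F(\log)\to\Omega^1_{F'}(\log)$ preserves residues. If $\res(\pi^n\rsw\chi)$ were non-zero, Proposition~\ref{basechange} and \eqref{ineq} would give
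\[
n+1=\sw\chi'+1=\dt\chi'\le\dt\chi=n,
\]
which is again absurd.
\end{proof}

\section{F-characteristic cycle}\label{sec:fcc}

We return to the setting of the introduction, define the two characteristic cycles and prove the main theorem. All degrees are taken over $F$, so that $\deg x=[k(x):F]$ for a closed point $x$. Given a $2$-cycle $A$ with rational coefficients on a vector bundle of rank $2$ over a proper $F$-scheme, we write $\langle A\rangle=\deg0^!A$ for its intersection number with the $0$-section. If $A$ is the fiber over $x$, then $\langle A\rangle=\deg x$.

\subsection{Lines in a bundle of rank 2}\label{ss:lines}
Let $C$ be a connected smooth proper curve over $F$. Let $V$ and $M$ be vector bundles on $C$ of ranks $2$ and $1$, and let $\sigma$ be a non-zero vector in the geometric generic fiber of $V\otimes M$.

Choose a finite extension of the function field over which $\sigma$ is defined. Let $d$ be its degree, and let $\nu\colon\widetilde C\to C$ be the normalization of $C$ in it. As $\widetilde C$ is a regular curve, there is a unique line subbundle $L\subset\nu^*V$ such that $\sigma$ is a rational section of $L\otimes\nu^*M$. Let $\Delta$ be the divisor of this section. We define a $2$-cycle on $V$ and a $0$-cycle on $C$ by
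\[
[L_\sigma]=\frac1d\,\nu_*[L],\qquad\dv\sigma=\frac1d\,\nu_*\Delta,
\]
where the first pushforward is along $\nu^*V\to V$. Enlarging the extension multiplies $d$ and both pushforwards by the same number, so these cycles depend only on $\sigma$.

\begin{lemma}\label{line}\leavevmode
\begin{enumerate}
\item We have $\langle L_\sigma\rangle=\deg V+\deg M-\deg\dv\sigma$.
\item If $\sigma$ belongs to $N\otimes M$ for a line subbundle $N\subset V$, then $[L_\sigma]=[N]$ and $\deg\dv\sigma=\deg N+\deg M$.
\end{enumerate}
\end{lemma}

\begin{proof}
A line subbundle meets the $0$-section in the first Chern class of the quotient, and $0^!$ commutes with proper pushforward; see \cite[Example~3.3.2 and Theorem~6.2]{Fu98}. Thus $d\langle L_\sigma\rangle=d\deg V-\deg L$. We also have $d\deg\dv\sigma=\deg L+d\deg M$. Adding the two equalities gives (1). Under the hypothesis of (2) we have $L=\nu^*N$, and both assertions follow.
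\end{proof}

\subsection{The two forms of a rank 1 sheaf}
Write $D=\sum_{i\in I}D_i$ as the sum of its irreducible components. After embedding $\Lambda^\times$ in $\Q/\Z$, the sheaf $\calF$ gives a class $\chi\in\rmH^1(U,\Q/\Z)$. Let $\chi_i$ be its restriction to the fraction field $K_i$ of the completed local ring at the generic point of $D_i$, and put $n_i=\sw\chi_i$ and $m_i=\dt\chi_i$. Let $I_W\supset I_\II$ be the sets of indices for which $\chi_i$ is wildly ramified and of type~II, respectively. For a closed point $x$, put $I_x=\{i\in I\mid x\in D_i\}$. The divisors
\[
R=\sum_{i\in I}n_iD_i,\qquad R'=\sum_{i\in I}m_iD_i,\qquad Z_\II=\sum_{i\in I_\II}D_i
\]
satisfy
\begin{equation}\label{RR}
R'=R+D-Z_\II.
\end{equation}

Fix $i\in I_W$. Wild ramification occurs only in residue characteristic $p$, so $D_i$ is a smooth proper curve over $F$. Let $F_i$ be its function field. For a divisor $E$ on $X$, we write $E\cdot D_i=\deg\calO_X(E)|_{D_i}$. Let $\rmF$ denote the absolute Frobenius, and put
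\[
B_i=(D-D_i)|_{D_i}=\sum_{x\in D_i}(\#I_x-1)[x],\qquad N_i=\rmF^*\bigl(\calO_X(-D_i)|_{D_i}\bigr).
\]
The restrictions to $D_i$ of the logarithmic cotangent bundle and of the FW-cotangent bundle sit in exact sequences
\begin{gather}
0\longrightarrow\Omega^1_{D_i}(B_i)\longrightarrow\Omega^1_X(\log D)|_{D_i}\overset{\res}\longrightarrow\calO_{D_i}\longrightarrow0,\label{seqlog}\\
0\longrightarrow N_i\longrightarrow F\Omega^1_X|_{D_i}\longrightarrow\rmF^*\Omega^1_{D_i}\longrightarrow0.\label{seqFW}
\end{gather}
The first is the residue sequence; for the second, see \cite[(2.4) and (2.12)]{Sa22b}. By \cite[Corollary~4.12]{Sa22a} and extension of scalars, the geometric generic fiber of $F\Omega^1_X|_{D_i}$ is canonically $\rmF^*\rmH_1(L_{\overline{F_i}/\calO_{K_i}})$. Under this identification, the fiber of $N_i$ is the Frobenius pullback of the conormal line, as both are spanned by the class of a local equation of $D_i$.

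We can therefore apply Section~\ref{ss:lines} on $C=D_i$ to the two triples
\begin{align*}
(V,M,\sigma)&=\bigl(\Omega^1_X(\log D)|_{D_i},\ \calO_X(R)|_{D_i},\ \rsw\chi_i\bigr),\\
(V,M,\sigma)&=\bigl(F\Omega^1_X|_{D_i},\ \calO_X(pR')|_{D_i},\ \rmF^*\ch\chi_i\bigr).
\end{align*}
Denote the resulting $2$-cycles by $[L_i]$ and $[L'_i]$, and define numbers $\ord_i(x)$ and $\ord'_i(x)$ by
\[
\dv(\rsw\chi_i)=\sum_{x\in D_i}\ord_i(x)[x],\qquad
\dv(\rmF^*\ch\chi_i)=p\sum_{x\in D_i}\ord'_i(x)[x].
\]

\begin{remark}\label{same}
Ooe's definitions are phrased for a regular section $\sigma$ on $D_i$, which his rationality and integrality theorems provide. For such a section we may take $\nu=\mathrm{id}$. Then $\dv\sigma$ is its divisor of zeros, and $L_\sigma$ is the image of $M^{-1}(\dv\sigma)\to V$. Hence $L_i$, $L'_i$, $\ord_i(x)$ and $\ord'_i(x)$ are exactly the objects called $L_{i,\chi}$, $L'_{i,\chi}$, $\ord(\chi;x,D_i)$ and $\ord'(\chi;x,D_i)$ in \cite[Section~6]{Oo25}. Nothing below requires $\nu=\mathrm{id}$ or $\ord'_i(x)\ge0$.
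\end{remark}

\subsection{Logarithmic characteristic cycle}
Let $Z$ be the support of $R$. With the $0$-section omitted, Kato's logarithmic characteristic cycle is the cycle
\[
\Gamma=\sum_{i\in I_W}n_i[L_i]+\sum_xs_x[T^*_xX(\log D)]
\]
on $T^*X(\log D)|_Z$, where the integers $s_x$ are defined as follows. One calls $\chi$ \emph{clean} if all the $\ord_i(x)$ vanish, and in this case all the $s_x$ are zero. In general, \cite[Theorem~4.1]{Ka94} provides a composite $f\colon X'\to X$ of blowups at closed points over $Z$ such that $\chi$ is clean on $X'$ with boundary $D'=f^{-1}(D)_{\mathrm{red}}$. Let $\Gamma'$ be the cycle of $\chi$ on $X'$, put $Z'=f^{-1}(Z)_{\mathrm{red}}$, and consider
\[
T^*X(\log D)|_Z\overset{\mathrm{pr}}\longleftarrow T^*X(\log D)|_Z\times_ZZ'\overset{df}\longrightarrow T^*X'(\log D')|_{Z'}.
\]
The $s_x$ are determined by $\Gamma=\mathrm{pr}_*\,df^!\,\Gamma'$, and $s_x=0$ for $x\notin Z$. They do not depend on $f$; see \cite[Remark~5.7]{Ka94}.

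\begin{thm}[Kato--Saito {\cite[Corollary~7.5.3 and Theorem~8.3.7]{KS13}}]\label{KS}
We have
\[
\langle\Gamma\rangle=\Sw_K(X_{\overline K},j_!\Lambda)-\Sw_K(X_{\overline K},j_!\calF).
\]
\end{thm}

In \cite{KS13} this is expressed on a clean model, through Kato's $0$-cycle class $c_\chi=-0^!\Gamma$. The statement on $X$ is the same as the statement on $X'$. Indeed, the linear map $df$ preserves the $0$-section, so
\[
0^!\Gamma=f_*\,0^!\,df^!\,\Gamma'=f_*\,0^!\Gamma',
\]
and the right-hand side of the formula involves only the cohomology of $U_{\overline K}$ with compact support.

\subsection{F-characteristic cycle and the conductor formula}
For $i\notin I_W$, let $L'_i=N_i$ be the Frobenius pullback of the restriction of the conormal bundle $T^*_{D_i}X$ to the closed fiber of $D_i$. Write $\rmF^*T^*_xX$ for the fiber of $FT^*X|_{X_F}$ over a closed point $x$.

\begin{definition}[{\cite[Section~6.2]{Oo25}}]\label{defFCC}
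The \emph{F-characteristic cycle} of $j_!\calF$ is
\[
\FCC j_!\calF=-\Bigl(\frac1p[FT^*_XX|_{X_F}]+\sum_{i\in I}m_i[L'_i]+p\sum_xt_x[\rmF^*T^*_xX]\Bigr),
\]
where $x$ runs over the closed points of $D$ and
\[
t_x=\#I_x-1+s_x+\sum_{i\in I_W\cap I_x}n_i\bigl(\ord'_i(x)-\ord_i(x)\bigr)+\sum_{i\in I_\II\cap I_x}\bigl(\ord_i(x)+1-\#I_x\bigr).
\]
\end{definition}

For the constant sheaf, every $m_i$ is $1$, every $L'_i$ is $N_i$, and $t_x=\#I_x-1$. The $0$-section and the tame components therefore cancel in the difference, which is the $2$-cycle
\begin{equation}\label{diff}
\FCC j_!\Lambda-\FCC j_!\calF=\sum_{i\in I_W}\bigl(m_i[L'_i]-[N_i]\bigr)+p\sum_x(t_x-\#I_x+1)[\rmF^*T^*_xX].
\end{equation}

\begin{thm}\label{main}
We have
\[
\langle\FCC j_!\calF-\FCC j_!\Lambda\rangle=p\cdot\bigl(\Sw_K(X_{\overline K},j_!\calF)-\Sw_K(X_{\overline K},j_!\Lambda)\bigr).
\]
\end{thm}

\begin{proof}
Let $A$ be the cycle \eqref{diff}. By Theorem~\ref{KS}, we have to show that $\langle A\rangle=p\langle\Gamma\rangle$. For $i\in I_W$, put
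\[
k_i=\deg\Omega^1_{D_i},\qquad a_i=\sum_{x\in D_i}\ord_i(x)\deg x,\qquad a'_i=\sum_{x\in D_i}\ord'_i(x)\deg x.
\]
Frobenius pullback multiplies degrees by $p$. Thus \eqref{seqFW} gives $\langle N_i\rangle=pk_i$, and Lemma~\ref{line}(1) together with \eqref{seqlog} and \eqref{seqFW} gives
\begin{align*}
\langle L_i\rangle&=k_i+(D-D_i+R)\cdot D_i-a_i,\\
\tfrac1p\langle L'_i\rangle&=k_i+(R'-D_i)\cdot D_i-a'_i.
\end{align*}
Subtracting and using \eqref{RR}, we find
\begin{equation}\label{both}
\tfrac1p\langle L'_i\rangle+a'_i-a_i=\langle L_i\rangle-Z_\II\cdot D_i.
\end{equation}

If $\chi_i$ is of type~I, Proposition~\ref{direction}(1) and Lemma~\ref{line}(2) show that $[L'_i]=[N_i]$. The term $m_i[L'_i]-[N_i]$ of \eqref{diff} is then $n_i[L'_i]$. If $\chi_i$ is of type~II, this term is $n_i[L'_i]-[N_i]$. In that case Proposition~\ref{direction}(2) allows us to apply Lemma~\ref{line}(2) to $\rsw\chi_i$ and the subbundle $\Omega^1_{D_i}(B_i)$, and we obtain
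\begin{equation}\label{typeII}
a_i-\deg B_i-k_i=R\cdot D_i\qquad(i\in I_\II).
\end{equation}

Now insert the definition of $t_x$ in \eqref{diff}, and use \eqref{both} and \eqref{typeII}:
\begin{align*}
\tfrac1p\langle A\rangle
&=\sum_{i\in I_W}n_i\bigl(\tfrac1p\langle L'_i\rangle+a'_i-a_i\bigr)+\sum_{i\in I_\II}(a_i-\deg B_i-k_i)+\sum_xs_x\deg x\\
&=\sum_{i\in I_W}n_i\langle L_i\rangle-Z_\II\cdot R+R\cdot Z_\II+\sum_xs_x\deg x.
\end{align*}
The two middle terms cancel, because the intersection pairing on vertical divisors is symmetric. What remains is $\langle\Gamma\rangle$.
\end{proof}

\subsection{Example}
We check the sign and the factor $p$ in a case where both sides can be computed directly. Let $X$ be smooth over $\calO_K$ with geometrically connected fibers of genus $g$, and take $D=D_1=X_F$. Let $\calF$ be the pullback of a character $\psi$ of the absolute Galois group of $K$ with Swan conductor $n>0$.

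By functoriality, the two forms of $\chi_1$ are the images of those of $\psi$. Hence $n_1=n$, $m_1=n+1$, and neither form has a zero or a pole on $D$. All the $t_x$ vanish, and $\FCC j_!\calF-\FCC j_!\Lambda=-n[N_1]$ has intersection number $pn(2-2g)$ with the $0$-section. On the other side, $\rmH^q(X_{\overline K},\calF)$ is the twist by $\psi$ of the unramified representation $\rmH^q(X_{\overline K},\Lambda)$. The difference of the Swan conductors is therefore $n(2-2g)$, as Theorem~\ref{main} predicts.

\end{document}
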